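\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title{Optimality for entanglement witnesses with a single zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive map may be non-optimal, optimal without the spanning property, or spanning. The same three alternatives apply to its composition with the transpose. We show that all nine combinations occur for indecomposable witnesses on $\C^m\otimes\C^n$ whenever such witnesses exist, that is, whenever $m,n\ge2$ and $mn>6$. In particular, optimality does not imply the spanning property in qubit-qudit systems. We also construct optimal PPTES witnesses which vanish on exactly one product vector, in all of these dimensions except $3\otimes3$ and $3\otimes4$. In the $2\otimes n$ case with $n\ge5$, our examples are extremal.
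\end{abstract}

\maketitle

\section{Introduction}

Entanglement is a basic resource of quantum information theory, and deciding whether a state is entangled is one of its central problems. Positive linear maps give a complete answer in principle \cite{horo}. The Choi matrix of a positive map which is not completely positive is an entanglement witness \cite{terhal}, and the indecomposable maps are those which detect entangled states with positive partial transposes (PPTES).

A witness is optimal if no nonzero positive semidefinite matrix can be subtracted from it without destroying block-positivity \cite{lew}. The usual sufficient condition is the spanning property: the product vectors on which the witness vanishes, called its {\sl zeros}, span the whole space. Ha and Kye \cite{hk} called a map co-optimal or co-spanning if its composition with the transpose has the corresponding property. They called it bi-optimal, or an optimal PPTES witness, if it is both optimal and co-optimal. By examining the Choi type maps on $M_3$, they found optimal indecomposable witnesses which are not bi-optimal, and showed that extremeness and the spanning property are independent.

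Further optimal witnesses without the spanning property were found among variants of the Choi map \cite{hk2,qi,hayu,bsc}, and among decomposable maps when both local dimensions are at least three \cite{asl}. The variants of the Choi map still have many zeros. For instance, the zeros span seven dimensions for the Choi map, and $n^2-n+1$ dimensions for the $n\otimes n$ witnesses of Ref.~\cite{qi}. In the $2\otimes n$ case, optimality and the spanning property are equivalent for decomposable witnesses \cite{atl}, and we know of no earlier indecomposable example which separates them. Extremal witnesses and biquadratic forms with finitely many zeros are studied in Refs.~\cite{hansen,bs,brss}.

We assign the letter N to a map which is not optimal, O to a map which is optimal but not spanning, and S to a spanning map. The {\sl type} of $\phi$ is the pair of letters of $\phi$ and $\phi\circ{\rm t}$. The indecomposable maps of Ref.~\cite{hk} and their compositions with the transpose realize six types in the $3\otimes3$ case: $\rm(N,N)$, $\rm(S,N)$, $\rm(N,S)$, $\rm(O,S)$, $\rm(S,O)$ and $\rm(S,S)$. Let $m,n\ge2$ and $mn>6$, which is exactly the range where indecomposable maps exist \cite{stormer,wor}. The purpose of this paper is to prove the following.
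\begin{itemize}
\item Each of the nine types is realized by an indecomposable witness on $\C^m\otimes\C^n$ (Theorem~\ref{types}).
\item Apart from the cases $3\otimes3$ and $3\otimes4$, which we leave open, there is a bi-optimal witness with exactly one zero up to scalars (Theorem~\ref{single}). It can be chosen extremal in the $2\otimes n$ case with $n\ge5$ (Theorem~\ref{ext}).
\end{itemize}
A witness without zeros is never optimal, so the number one cannot be lowered.

We identify a witness $W$ with the {\sl form} $f(x,y)=\langle x\otimes y|W|x\otimes y\rangle\ge0$, and put $f^\Gamma(x,y)=f(\bar x,y)$. We say that $f$ {\sl dominates} a function $\ell$ if $|\ell|^2\le Kf$ for some constant $K$. Then $f$ is optimal if and only if it dominates no nonzero bilinear form, and spanning if and only if no nonzero bilinear form vanishes on all of its zeros. A nonzero bi-optimal form is indecomposable. Since the decomposable forms make a closed cone, so is every form close to it. We use repeatedly the following observation, which underlies the tests in Refs.~\cite{lew,hk2,hansen}:
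\begin{equation}\label{arc}
\text{if $f=O(\theta^{2r})$ along an arc with parameter $\theta$, and $f$ dominates $\ell$, then $\ell=O(\theta^r)$ along this arc.}
\end{equation}
Thus one degenerate zero can do the work of many ordinary ones. We produce such zeros by perturbation, in the spirit of Hilbert's construction of nonnegative polynomials \cite{reznick}. See Ref.~\cite{kmsz} for an earlier use of that idea for positive maps.

In the next section, we complete the list of types for two qutrits, and in Section~\ref{s24} we do the same for the $2\otimes4$ case. The extremal examples are given in Section~\ref{s2n}, and higher dimensions are treated in Section~\ref{smn}.

\section{Optimality for two qutrits}\label{s33}

The form of the Choi map is
\[
f=2\sum_j|x_jy_j|^2+\sum_j|x_jy_{j+1}|^2-\Big|\sum_jx_jy_j\Big|^2,\qquad j\in\mathbb Z_3 .
\]
It has type $\rm(O,S)$ \cite{hk}. It vanishes at the four points $x=y=(1,\pm1,\pm1)$, and it equals $|a|^4$ at $x=e_{j+1}+ae_j$, $y=e_j+ae_{j+1}$.

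Suppose that a form $g\ge0$ vanishes at those four points, and is $O(|a|^4)$ on these three curves as $a\to0$ along some ray. Let $g$ dominate $\ell=\sum\ell_{jk}x_jy_k$. By (\ref{arc}), we have $\ell_{j+1,j}=0$ and $\ell_{jj}+\ell_{j+1,j+1}=0$ for all $j$, and so $\ell_{jj}=0$. The four points then give $\ell_{j,j+1}=0$. Hence $g$ is optimal.

This applies to $g=f+f^\Gamma$ with real $a$. Since $g=g^\Gamma$ and every zero of $g$ is a zero of $f$, the type is $\rm(O,O)$. This example is essentially the real biquadratic form of Choi and Lam \cite{cl}. It also applies to
\[
g=f+\varepsilon\Big|\sum_j\omega^j\bar x_jy_j\Big|^2,\qquad \omega=e^{2\pi i/3},
\]
with the ray $\bar a+\omega a=0$. For small $\varepsilon>0$, this form is indecomposable of type $\rm(O,N)$, and $g^\Gamma$ has type $\rm(N,O)$. Together with Ref.~\cite{hk}, we have all nine types.

\section{Optimality for the $2\otimes4$ case}\label{s24}

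We write $z=t+iu$ and $s=|z|^2$. Let $\PP_{k,l}$ be the space of polynomials of degree at most $k$ in $z$ and $l$ in $\bar z$, and let $\RR_k$ consist of the real valued members of $\PP_{k,k}$. These are regarded on the Riemann sphere, where $p\in\PP_{k,l}$ is represented near $\infty$ by $z^k\bar z^lp(1/z)$. We write $F\asymp G$ if each of $F,G$ is bounded by a constant multiple of the other. A form on $\C^2\times\C^n$ is given by
\begin{equation}\label{pencil}
f\big((1,z),y\big)=y^*\Phi(z)y,\qquad \Phi(z)=A+zB+\bar zB^*+sC,\qquad \Phi(\infty)=C,
\end{equation}
with Hermitian $A$ and $C$.

We begin with a map of the kind found by Woronowicz \cite{wor2} (see also Ref.~\cite{hk3}), which has a zero over every $z$:
\[
\Phi_0(z)=\begin{pmatrix}1+s&-\bar z&\cdot&\cdot\\-z&2&-\bar z&\cdot\\\cdot&-z&s&-\bar z\\\cdot&\cdot&-z&2+s\end{pmatrix},\qquad
y(z)=\begin{pmatrix}\bar z^2\\\bar z(1+s)\\2+s\\z\end{pmatrix}.
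\]
The leading principal minors are $1+s$, $2+s$, $s$ and $0$. Inspecting $z=0$ and $z=\infty$ separately, we see that $\Phi_0$ is positive semidefinite of rank three on the whole sphere. Its kernel is spanned by $y(z)$, and its adjugate is $yy^*$. Restriction to the points $((1,z),y(z))$ identifies the bilinear forms $\ell(x,y)$ with
\[
U=\Big\{\sum c_{jk}z^j\bar z^k\in\PP_{2,2}:2c_{11}=c_{00}+2c_{22}\Big\},
\]
and the functions $\ell(\bar x,y)$ with $\PP_{1,3}$. Both spaces have dimension eight, so the form $f_0$ of $\Phi_0$ has type $\rm(S,S)$.

Adding $\varepsilon\|x\|^2\|y\|^2$ to $f_0$ gives type $\rm(N,N)$. Next, we add $\varepsilon|\ell|^2$. If $\ell$ corresponds to $z^2+\bar z^2\in U$, then the zeros lie over two lines, on which no nonzero member of $\PP_{1,3}$ vanishes. So the type is $\rm(N,S)$. Let $\ell$ correspond to $(1+t)^2\in U$. Then $1+t\in\PP_{1,3}$ vanishes at all the zeros, but no nonzero member of $\PP_{1,3}$ is divisible by $(1+t)^2$. So the type is $\rm(N,O)$. All of these forms are indecomposable for small $\varepsilon>0$. Up to partial transposes, it remains to find the types $\rm(O,O)$ and $\rm(S,O)$.

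\subsection{Prescribing the determinant}\label{det}

The derivative of $\Phi\mapsto\det\Phi\in\RR_4$ at $\Phi_0$ is $\Psi\mapsto y^*\Psi y$. It is surjective, because the products $p\bar q$ with $p,q\in\PP_{1,3}$ span $\PP_{4,4}$. Hence, for $h\in\RR_4$ and small $\varepsilon$, there is $\Phi_\varepsilon$ near $\Phi_0$ with
\[
\det\Phi_\varepsilon=\varepsilon h,
\]
depending continuously on $\varepsilon h$. If $h$ is even in $u$, the same argument within the real matrices gives real $A,B,C$.

Let $h\ge0$ and $\varepsilon>0$. Three eigenvalues of $\Phi_\varepsilon$ stay positive, and the fourth is comparable to $\varepsilon h$. Let $y_\varepsilon(z)$ be the projection of $y(z)$ onto the fourth eigenspace, which converges to $y(z)$ with all derivatives. The form $f_\varepsilon$ is nonnegative, and its zeros are the points $((1,z),y_\varepsilon(z))$ with $h(z)=0$. By (\ref{arc}), the zeros of $h$ impose vanishing conditions along arcs on every dominated function. If finitely many of these conditions exclude all nonzero members of $U$, then $f_\varepsilon$ is optimal for small $\varepsilon$, since injectivity is an open condition. The same holds for $\PP_{1,3}$ and co-optimality.

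\subsection{A single zero}\label{one24}

For $d\ge2$, the zero set of $g_d=u-s^d\in\RR_d$ is an oval $\mathcal C_d$ through $0$. The gradient of $g_d$ does not vanish on it, and $u>0$ on $\mathcal C_d\setminus\{0\}$. Let $D\ge2d$, and let $(\theta,g_d)$ be local coordinates centered at $p\in\mathcal C_d$. We use Hilbert's method in the following form.

\begin{itemize}
\item[(H)] Suppose that $k\in\RR_D$ is positive on $\mathcal C_d\setminus\{p\}$ and has a zero of order exactly $2N$ at $p$ along $\mathcal C_d$. Suppose also that $\RR_{D-d}$ maps onto the jets of order $<N$ along $\mathcal C_d$ at $p$. Then there is $h\in\RR_D$ which is positive on the sphere except at $p$, with $h\asymp g_d^2+\theta^{2N}$ near $p$.
\end{itemize}
Indeed, after subtracting an element of $g_d\RR_{D-d}$, we have $k=\alpha\theta^{2N}+2\beta g_d\theta^N+\gamma g_d^2$ near $p$, with analytic coefficients and $\alpha(p)>0$. By compactness, $h=k+K(1+s)^{D-2d}g_d^2$ works for large $K$.

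We take $d=2$, $D=4$ and $N=8$. Replacing $\bar z$ by an independent variable $w$, the equation $g_2=0$ becomes $z-w=2iz^2w^2$. This is a smooth curve $E$ of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$, so it is an elliptic curve. Its real locus $\mathcal C_2$ is a circle group with origin $o=(0,0)$. Let $H_{k,l}$ be the divisor class cut out on $E$ by $\PP_{k,l}$.

Put $o'=(\infty,0)$. The fibre $z=\infty$ is $2o'$ and the fibre $w=0$ is $o+o'$, so $H_{1,3}-H_{3,1}\sim2o-2o'$. This class is nontrivial, because the fibre $z=0$ is $o+(0,\infty)$ and not $2o$. Therefore $H_{1,3}$ is not invariant under conjugation. On the other hand, $H_{2,2}\sim7o+p_0$ for some $p_0\in\mathcal C_2$. Choose $p\in\mathcal C_2$ such that $8p-p_0$ has order two in the circle group. As divisors, we then have
\[
16p\sim H_{4,4},\qquad 8p\not\sim H_{2,2},\qquad 8p\not\sim H_{1,3}.
\]

Since $\PP_{4,4}$ cuts out the complete linear system on $E$, some $k\in\PP_{4,4}$ cuts out $16p$. We may take $k$ real valued, and positive on the connected set $\mathcal C_2\setminus\{p\}$. A member of $\PP_{2,2}$ or $\PP_{1,3}$ which vanishes to order eight at $p$ along $\mathcal C_2$ must vanish on $E$, so it is a multiple of $g_2$. In particular, the nine dimensional space $\RR_2$ maps onto the jets of order $<8$, and (H) provides $h$. Neither $U$ nor $\PP_{1,3}$ contains a nonzero multiple of $g_2$. By Section~\ref{det}, the form $f_\varepsilon$ is bi-optimal with exactly one zero, and so it has type $\rm(O,O)$.

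\subsection{The type $\rm(S,O)$}

Here we apply Section~\ref{det} to $\Phi_0(z+1)$. This leaves $\PP_{1,3}$ unchanged and replaces $U$ by $U_1=\{p(z+1):p\in U\}$. We put
\[
v=\bar z^3+5z+6\bar z=t(t^2-3u^2+11)+iu(u^2-3t^2-1),\qquad g=t(s-5),
\]
and
\[
h=|v|^2-g^2=u^2(u^2-1)^2+2t^2(u^4-25u^2+48)+t^4(u^2+32).
\]
For $u^2\le2$, all three terms are nonnegative. For $u^2>2$, we use
\[
(u^2+32)h=\big[(u^2+32)t^2+u^4-25u^2+48\big]^2+16(u^2-4)^2(5u^2-9).
\]
Thus $h\ge0$, and its zero set is $Z=\{0,\pm i,\pm1\pm2i,\infty\}$. The seven finite zeros are nondegenerate. In the chart at $\infty$, we have
\[
h=u^2(1-21t^2-u^2)^2+t^2(16t^2-4u^2)(2+6t^2-14u^2)\asymp u^2+t^4,
\]
while $v=t+11t^3$ on the real axis.

We determine the polynomials which vanish on $Z$. For $\PP_{2,2}$, we split the space by the parities in $t$ and $u$, with the bases $\{1,t^2,u^2,s^2\}$, $\{tu\}$, $\{u,us\}$ and $\{t,ts\}$. Only the multiples of $g$ vanish on $Z$. Moreover $g\notin U_1$, since $g(z-1)$ has $(c_{00},c_{11},c_{22})=(4,-2,0)$. For $\PP_{1,3}$, we use the even basis $\{1,\bar z^2,s,s\bar z^2\}$ and the odd basis $\{t,u,\bar z(s-5),v\}$. Only the multiples of $v$ vanish on $Z$, and $v$ has a simple zero at $\infty$ along the real axis. So the spanning property and co-optimality will hold for all small perturbations which keep this configuration of zeros. We must arrange that the co-spanning property fails.

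Consider $h_\tau=h+\tau g+c_1+c_2t+c_3t^2+c_4u^2$, which is even in $u$. The added terms are $O(|z|^5)$ in the chart at $\infty$. The functions $1,t,t^2,u^2$ are independent on $\{0,i,\pm1+2i\}$, and $g$ vanishes there. By the implicit function theorem, we can choose $c_j=O(\tau^2)$ so that all seven local minimum values of $h_\tau$ are zero. For small $\tau$, we then have $h_\tau\ge0$, with seven finite zeros $\zeta(\tau)$ and the same degenerate zero at $\infty$.

Near a finite $\zeta\in Z$, we use $v$ as a coordinate and write $g={\rm Re}(\bar\kappa v)+O(|v|^2)$. Minimizing $|v|^2-g^2+\tau g$ shows that $\dot v_\zeta=\frac d{d\tau}v(\zeta(\tau))|_{\tau=0}$ equals $-\kappa/(2-2|\kappa|^2)$. The values are
\[
\begin{array}{c|cccc}
\zeta&0&\pm i&\pm(1+2i)&\pm(1-2i)\\\hline
\kappa&-5/11&-1/2&-1/2-i/4&-1/2+i/4\\
\dot v_\zeta&55/192&1/3&(4+2i)/11&(4-2i)/11\\
w_\zeta&-32&20&-2+i&-2-i
\end{array}
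\]
The last row, with a suitable $w_\infty$, gives the relation $\sum_{\zeta\in Z}w_\zeta p(\zeta)=0$ on $\PP_{1,3}$, as one checks on $1,\bar z^2$ and $s$.

Let $\delta(\varepsilon,\tau)$ be the determinant of the eight vectors $\bar x\otimes y_\varepsilon$ at the zeros of $h_\tau$. At $(0,0)$, the matrix has rank seven, with null vectors $w$ and $v$ on the two sides. Hence $\partial_\tau\delta(0,0)$ is a nonzero multiple of
\[
\sum_\zeta w_\zeta\dot v_\zeta=-\frac{55}6+\frac{40}3-\frac{40}{11}=\frac{35}{66}\ne0 .
\]
Since $A,B,C$ are real, conjugation interchanges three pairs of the eight vectors and fixes the other two. So $i\delta$ is real and continuous, and $i\delta(0,\tau)$ changes sign at $\tau=0$. Therefore $\delta$ vanishes at points $(\varepsilon,\tau)$ arbitrarily near $(0,0)$ with $\varepsilon>0$. The corresponding forms have type $\rm(S,O)$.

Finally, a form extends to larger spaces by ignoring the new coordinates. The extension vanishes whenever $x$ or $y$ is a new basis vector, so a bilinear form vanishing on its zeros involves only the old coordinates. Hence the type is preserved, and so is indecomposability. Every pair $m,n\ge2$ with $mn>6$ contains $3\otimes3$ or $2\otimes4$, up to the order of the factors. We have proved the following.

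\begin{theorem}\label{types}
Let $m,n\ge2$ and $mn>6$. Then each of the nine types is realized by an indecomposable positive map from $M_m$ into $M_n$.
\end{theorem}

\section{Extremeness with a single zero}\label{s2n}

Let $n\ge5$ and $L=n-3$. We index the rows and columns in (\ref{pencil}) by $-2,-1,\dots,L$, and look for a tridiagonal matrix with
\[
\Phi_{jj}=d_j=a_j+c_js,\qquad\Phi_{j,j-1}=-z,\qquad\Phi_{j-1,j}=-\bar z,
\]
where $a_0=0$ and all the other $a_j,c_j$ are positive. We define continued fractions by
\[
R_{-2}=\frac1{d_{-2}},\quad R_{-1}=\frac1{d_{-1}-sR_{-2}},\quad R_L=\frac1{d_L},\quad R_j=\frac1{d_j-sR_{j+1}}\quad(1\le j<L).
\]
For small $z$, put $y_0=1$, $y_j=zR_jy_{j-1}$ for $j\ge1$, and $y_j=\bar zR_jy_{j+1}$ for $j\le-1$. Then $\Phi y$ vanishes except for its entry of index $0$, which is $\sigma=s(c_0-R_{-1}-R_1)$. We choose the parameters so that $\sigma=O(s^n)$.

Let $\vartheta=\pi/(L+1)$, $\kappa=1/(2\cos\frac\vartheta2)$ and $d_{-2}=d_{-1}=\kappa(1+s)$. Then
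\[
R_{-1}=\frac{1+s}{\kappa(1-2s\cos\vartheta+s^2)}=\sum_{k\ge0}e_ks^k,\qquad e_k=\frac{\sin(k+\frac12)\vartheta}{\kappa\sin\frac\vartheta2},
\]
so that $e_0,\dots,e_L>0$ and $e_{L+1}<0$. We define power series $G_j=\gamma_j-\sum_{k\ge1}e_{j,k}s^k$ by
\[
G_1=c_0-R_{-1},\qquad 1/G_j=d_j-sG_{j+1}\quad(1\le j<L).
\]
If $1/G_j=\sum\varphi_{j,k}s^k$, this means that $c_0=\gamma_1+e_0$, $a_j=1/\gamma_j$, $c_j=\gamma_{j+1}+\varphi_{j,1}$ and $e_{j+1,k}=\varphi_{j,k+1}$. The numbers $\gamma_j>0$ are at our disposal, and $e_{j,k}$ depends only on $\gamma_1,\dots,\gamma_{j-1}$. For $k\ge1$, we have $\varphi_{j,k}=e_{j,k}\gamma_j^{-2}+O(\gamma_j^{-3})$. Taking $\gamma_1,\dots,\gamma_{L-1}$ large in turn, we obtain $\varphi_{j,1}>0$ and
\[
e_{j,k}>0\quad(1\le k\le L+1-j),\qquad e_{j,L+2-j}<0 .
\]
We then take $\gamma_L=-e_{L,1}^2/e_{L,2}>0$, which makes $\varphi_{L,2}=0$, and put $d_L=\varphi_{L,0}+\varphi_{L,1}s$. It follows that $R_j=G_j+O(s^{L-j+3})$, and so $\sigma=s(G_1-R_1)=O(s^n)$. We also note that
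\begin{equation}\label{signs}
R_{-1}'(0)>0,\qquad R_j'(0)<0\quad(j=-2\ \text{ or }\ j\ge1).
\end{equation}

The determinant of $\Phi$ is a polynomial in $s$ of degree $n$, and it is $O(s^n)$. Hence $\det\Phi=s^n\prod c_j$. Since $\Phi$ is positive definite at $\infty$, it is positive definite for all $z\ne0$, and $\Phi(0)$ has a one dimensional kernel. So the form is nonnegative with exactly one zero. For $n=5$, an instance is, up to a diagonal congruence,
\[
\begin{pmatrix}1+s&-\sqrt3\,\bar z&\cdot&\cdot&\cdot\\-\sqrt3\,z&1+s&-\bar z&\cdot&\cdot\\\cdot&-z&7s&-\sqrt{12}\,\bar z&\cdot\\\cdot&\cdot&-\sqrt{12}\,z&2+9s&-\sqrt{125}\,\bar z\\\cdot&\cdot&\cdot&-\sqrt{125}\,z&15+s\end{pmatrix},
\]
whose determinant is $63s^5$.

To show extremeness, suppose that $\Psi=A+zB+\bar zB^*+sC$ satisfies $0\le\Psi\le\Phi$. Then $y^*\Psi y=O(s^n)$, and so $\Psi y=O(|z|^n)$. We call $(\beta,\alpha,\alpha',\beta')$ a {\sl $k$-relation} if
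\[
\beta zy_{k-1}+(\alpha+\alpha's)y_k+\beta'\bar zy_{k+1}=O(|z|^n),
\]
with the convention that $\beta=0$ for $k=-2$ and $\beta'=0$ for $k=L$. Since $y_k(e^{i\psi}z)=e^{ik\psi}y_k(z)$, we may separate the Fourier components of each entry of $\Psi y$. This shows that
\[
r_{jk}=\big(B_{j,k-1},\,A_{jk},\,C_{jk},\,\overline{B_{k+1,j}}\big)
\]
is a $k$-relation for all $j,k$. The components $L+1$ and $-3$ give $B_{jL}=B_{-2,j}=0$.

After division by $y_k$, a $k$-relation says that
\[
\alpha+\alpha's+\begin{cases}\beta/R_k+\beta'sR_{k+1},&k\ge1,\\ \beta sR_{-1}+\beta'sR_1,&k=0,\\ \beta sR_{k-1}+\beta'/R_k,&k\le-1,\end{cases}
\]
is $O(|z|^{n-|k|})$. The conjugate of a relation is thus a relation. The coefficients of $1$ and $s$ always vanish, and that of $s^2$ vanishes for $0\le k\le L-2$. We get three facts.
\begin{itemize}
\item[(i)] The pair $(\alpha,\alpha')$ is determined by $(\beta,\beta')$. In particular, $\alpha=-a_k\beta$ for $k\ge1$ and $\alpha=-a_k\beta'$ for $k\le-1$.
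\item[(ii)] If $0\le k\le L-2$, then $\beta=\beta'$. To see this, subtract a multiple of the relation $(-1,a_k,c_k,-1)$ to make $\beta=0$, and use $R_{k+1}'(0)\ne0$.
\item[(iii)] A nonzero relation with $\beta=0$ has $(\alpha,\alpha')\ne0$ and $k\in\{-2,-1,L-1\}$. By (\ref{signs}), these three cases give $\alpha'/\alpha>0$, $\alpha'/\alpha<0$ and $\alpha=0$, respectively. Hence two relations with different $k$, with $\beta=0$ and with the same $(\alpha,\alpha')$ are both zero.
\end{itemize}

Let $j<k$. The relations $r_{jk}$ and $\overline{r_{kj}}$ have the same middle entries. Their first entries vanish for $j=-2$, and their last entries are the first entries of $\overline{r_{k+1,j+1}}$ and $r_{j+1,k+1}$. By (iii) and induction on $j$, all of them are zero. Therefore $A$ and $C$ are diagonal, and $B$ has only the entries $b_j=-B_{j,j-1}$. These are real by (i), and $b_0=\dots=b_{L-1}$ by (ii). Using (i) again, we have $\Psi=b_0\Phi+\lambda_+\Psi_++\lambda_-\Psi_-$, where
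\[
\Psi_+=\begin{pmatrix}s/a_L&-\bar z\\-z&d_L\end{pmatrix},\qquad\Psi_-=\begin{pmatrix}d_{-2}&-\bar z\\-z&s/a_{-2}\end{pmatrix}
\]
occupy the last two and the first two rows and columns, respectively. We compute
\[
y^*\Psi_+y=\frac{c_L}{a_L}s^2|y_{L-1}|^2R_L\asymp s^{L+1},\qquad y^*\Psi_-y=s^2|y_{-1}|^2R_{-2}\asymp s^3 .
\]
Their combination with coefficients $\lambda_\pm$ must be $O(s^{L+3})$. If $L\ge3$, this forces $\lambda_\pm=0$. If $L=2$, the two functions are $s^3$ times positive multiples of $R_1^2R_2$ and $R_{-1}^2R_{-2}$. The first factor has a negative logarithmic derivative at $0$, while that of the second is $2e_1/e_0-1=3$. So again $\lambda_\pm=0$, and $\Psi=b_0\Phi$.

An extremal form which is not bi-optimal is $|\ell(x,y)|^2$ or $|\ell(\bar x,y)|^2$, for which $\Phi(z)$ has rank at most one. This gives the following.

\begin{theorem}\label{ext}
For every $n\ge5$, there is an extremal indecomposable positive map from $M_2$ into $M_n$ whose witness has exactly one zero. It is bi-optimal.
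\end{theorem}

\section{Higher dimensional cases}\label{smn}

We now assume that $m=3$ and $n\ge5$, or that $4\le m\le n$. We start from a completely positive map whose zeros make a sphere. A first perturbation moves this sphere out of every hyperplane, and a smaller one leaves only one very degenerate zero on it.

\subsection{Moving a sphere of zeros}

We index the coordinates by $x=(x_a)_{a\in\Lambda}$ and $y=(y_b)_{0\le b<n}$, with the following data:
\[
\begin{array}{c|ccc}
&\Lambda&D&d\\\hline
m=3&\{0,1,2\}&n+1&3\\
m\ge4&\{0,1,\dots,m-3\}\cup\{m+n-5,\,m+n-4\}&m+2n-5&m-1
\end{array}
\]
Here $D=a^*+n-1$ with $a^*=\max\Lambda$. Consecutive elements of $\Lambda$ differ by at most $n-2$, and every integer strictly between $0$ and $D$ is a sum $a+b$ in at least two ways. We have $3\le d\le D/2$. The number $N=d(D-d+2)$ equals $3n$ or $2(m-1)(n-1)$, and so $N\ge mn$.

Let $M$ be the sphere $x_a=z^a$, $y_b=z^b$, including its point at infinity. The bilinear forms vanishing on $M$ have a basis $\ell=(\ell_1,\dots,\ell_q)^{\rm t}$, with $q=mn-D-1$, consisting of binomials $x_ay_b-x_{a'}y_{b'}$ with $a+b=a'+b'$. We call $a+b$ the degree of the binomial.

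Their common zero set is exactly $M$. Indeed, if $a$ and $b$ are the least indices with $x_a\ne0$ and $y_b\ne0$ at a common zero, then $a+b$ has no other representation. So $a+b=D$, which is the point at infinity, or $a=b=0$. In the latter case the point lies on $M$, by the equations
\begin{equation}\label{tri}
x_0y_{b+1}-x_1y_b=0,\qquad x_ay_0-x_{a'}y_{a-a'}=0,
\end{equation}
where $a'$ precedes $a$ in $\Lambda$.

In the chart $x_0=y_0=1$, we use the coordinates $z=x_1$ and $\eta=(x_a-z^a,\,y_b-z^b)_{a>1,\,b>0}$. Then $\ell=E(z)\eta+O(|\eta|^2)$, where $E$ is a polynomial matrix with real coefficients. Since (\ref{tri}) is triangular, $E(z)$ is injective for every $z\in\C$. We need two more properties.

First, $\lambda^{\rm t}E\equiv0$ implies $\lambda=0$. For, the derivatives of $\lambda^{\rm t}\ell$ in the $y_b$ with $b>0$ then vanish on $M$. So $\lambda^{\rm t}\ell$ involves only the monomials $x_ay_0$, which are independent on $M$.

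Second, we claim that
\begin{equation}\label{rigid}
\bigcap_{t>0}{\rm Im}\,E(t)=\{0\}.
\end{equation}
We have ${\rm Im}\,E(t)={\rm diag}(t^{\deg\ell_i})\,{\rm Im}\,E(1)$, so the intersection is spanned by vectors supported in a single degree $K$. Write such a vector as $E(1)\eta$, with $\eta=(\xi_a,\upsilon_b)$ and $\xi_0=\xi_1=\upsilon_0=0$. Then $\xi_a+\upsilon_b$ depends only on $a+b$ when $a+b\ne K$. The first two and the last two elements of $\Lambda$ give
\[
\upsilon_b-\upsilon_{b-1}=0\quad(b\ne K),\qquad\upsilon_b-\upsilon_{b-1}=\xi_{a^*}-\xi_{a^*-1}\quad(b\ne K-a^*+1).
\]
The two excluded indices differ, and some $b\in\{1,\dots,n-1\}$ avoids both. Hence $\upsilon=0$. Consecutive elements of $\Lambda$ share at least two degrees, and so $\xi=0$. This proves (\ref{rigid}).

We choose a real positive definite $q\times q$ matrix $P$ such that $G(z)=E(z)^{\rm t}PE(z)$ has corank at most one for every $z\in\C$. This is possible by a dimension count. For fixed $z$, the map $P\mapsto G(z)$ is onto the complex symmetric matrices, where corank at least two has codimension three. So the bad $P$ lie in a proper algebraic subset. We then choose $\mu\in\mathbb R^q$ such that $\mu^{\rm t}E(z)$ is nonzero on $\ker G(z)$ at each of the finitely many roots of $\det G$. We define
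\[
f_0=\ell^*P\ell,\qquad H=-2\,{\rm Re}\big(\overline{x_0y_0}\,\mu^{\rm t}\ell\big),\qquad\nu(z)=(E^*PE)^{-1}E^*\mu .
\]
The vector $\nu$ is the first order displacement of $M$ when $H$ is added to $f_0$.

We claim that each of the two families of $mn$ real analytic functions
\begin{equation}\label{fam}
\{1,z,\dots,z^D\}\cup\{(E\nu)_1,\dots,(E\nu)_q\},\qquad\{\bar z^az^b:a\in\Lambda,\ 0\le b<n\}
\end{equation}
is linearly independent on $\C$. This is clear for the second. For the first, suppose that $\lambda^{\rm t}E\nu$ is a polynomial in $z$. On the real axis, it equals the rational function $\mu^{\rm t}E\omega$, where $\omega=G^{-1}E^{\rm t}\lambda$. At a pole of $\omega$, the leading coefficient would lie in $\ker G$, and $\mu^{\rm t}E\omega$ would have a pole too. So $\omega$ is a polynomial. For real $t$, the vector $P^{1/2}E\omega$ is the orthogonal projection of $P^{-1/2}\lambda$ onto the image of $P^{1/2}E(t)$, and so it is bounded. Thus $E\omega$ is constant, and it is zero by (\ref{rigid}). Then $E^{\rm t}\lambda=0$ and $\lambda=0$, as claimed.

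\subsection{A polynomial with one degenerate zero}

For $t_0\in\mathbb R$ and a real polynomial $\varphi$ of degree $<N$, put $p=t_0+i\varphi(t_0)$. Let $I$ be the ideal of real analytic germs at $p$ generated by $u-\varphi(t)$ and $(t-t_0)^N$. We show that the following hold for a nonempty open set of pairs $(t_0,\varphi)$.
\begin{itemize}
\item[(a)] The space $\RR_D$ maps onto the germs modulo $I^2$.
\item[(b)] Some $h\in\RR_D\cap I^2$ is positive on the sphere except at $p$, with $h\asymp(u-\varphi(t))^2+(t-t_0)^{2N}$ near $p$.
\end{itemize}
Membership in $I^2$ amounts to $3N$ linear conditions which depend continuously on $(t_0,\varphi)$. So (a) is an open condition, and it allows us to continue $h$ to nearby pairs. The estimate in (b) means that $h$ is a positive definite quadratic expression in the two generators, which persists as well. It therefore suffices to find one pair.

On the oval $\mathcal C_d$, we have $u=t^{2d}+\cdots$ near $0$. If $e\in\{0,1\}$ and $b+j+e\le D$, then $u^bs^jt^e$ belongs to $\RR_D$ and begins with $t^{2db+2j+e}$. Letting $b$ run up to $D-d+2$, we find $k_r=t^r+\cdots$ in $\RR_D$ for every $r$ in
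\[
J=\{0,1,\dots,2N+2\}\setminus\{2N-1\}.
\]
Here $k_{2N+2}=u^{D-d+2}s$ is positive on $\mathcal C_d\setminus\{0\}$. The polynomial
\[
Q(\tau)=(\tau-1)^{2N}\Big(\tau^2+(2N-1)\tau+\frac{(2N-1)(4N-1)}6\Big)
\]
has no term $\tau^{2N-1}$, and its quadratic factor is positive. For small $\delta>0$, put
\[
k=\sum_{r\in J}\alpha_r\delta^{2N+2-r}k_r,\qquad\alpha_{2N+2}=1 .
\]
As $\delta\to0$, the restriction of $\delta^{-2N-2}k$ to $\mathcal C_d$, evaluated at $t=\delta\tau$, tends to $\sum\alpha_r\tau^r$ with all derivatives. By Descartes' rule of signs, any $2N$ distinct monomials have independent jets of order $<2N$ at $\tau=1$. Hence $\RR_D$ maps onto such jets along $\mathcal C_d$ at the point $p$ with $t=\delta$. Moreover, we can choose $\alpha_r$ tending to the coefficients of $Q$ so that $k$ vanishes to order $2N$ at $p$.

This order is exact, and $k$ is positive on $\mathcal C_d\setminus\{p\}$ for small $\delta$. Indeed, for a large fixed $T$, this follows from the convergence to $Q$ on the arc $|t|\le T\delta$ through $0$. On the rest of the oval, the term $k_{2N+2}$ dominates.

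The polynomial $g_d$ is irreducible, since its Newton triangle with vertices $(1,0),(0,1),(d,d)$ has primitive edges. So the restriction of $\RR_{D-d}$ to $\mathcal C_d$ has dimension
\[
(D-d+1)^2-(D-2d+1)^2=d(2D-3d+2)\ge N .
\]
The Wronskian of $N$ independent analytic functions has isolated zeros. Thus $\RR_{D-d}$ maps onto the jets of order $<N$ at $p$, for all small $\delta>0$. Let $\varphi$ be the Taylor polynomial of $\mathcal C_d$ at $t_0=\delta$, so that $I=(g_d,(t-t_0)^N)$. The two surjectivity statements give (a), when the second is applied to $g_d\RR_{D-d}$. Finally, (H) gives (b).

Now restrict either family in (\ref{fam}) to the arc $u=\varphi(t)$, and consider its Wronskian at $t_0$. This is an analytic function of $(t_0,\varphi)$, and it is not identically zero. To see this, choose $mn$ points with distinct real parts on which the family is independent, and let the graph of $\varphi$ pass through them. Hence we may fix $(t_0,\varphi)$ and $h$ satisfying (a) and (b), such that both Wronskians are nonzero.

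\subsection{Positivity and bi-optimality}

Every $z^j$ with $j\le D$ is the restriction to $M$ of a monomial $x_ay_b$. So there is a linear map $k\mapsto\hat k$ from $\RR_D$ to Hermitian forms such that $\hat k$ restricts to $k$ on $M$. For $k$ near $h$ and small $\varepsilon$, we consider
\[
F=f_0+\varepsilon^2H+\varepsilon^3\hat k .
\]
For $z$ near $p$, this is strictly convex in $\eta$ on a fixed small ball. By the implicit function theorem, its minimum is attained at $\eta_{\varepsilon,k}(z)=\varepsilon^2\nu(z)+O(\varepsilon^3)$. The minimum value is $\varepsilon^3\sigma_{\varepsilon,k}(z)$, where $\sigma_{\varepsilon,k}=k+O(\varepsilon)$. These functions are analytic in $(z,\varepsilon,k)$.

Since $\partial_u^2h(p)>0$, we may also minimize $\sigma_{\varepsilon,k}$ over $u$. Let the minimum be $\rho_{\varepsilon,k}(t)$, attained at $u=\varphi_{\varepsilon,k}(t)$. By (b), we have
\[
\rho_{0,h}\asymp(t-t_0)^{2N},\qquad\varphi_{0,h}-\varphi=O\big((t-t_0)^N\big).
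\]
The derivative of $k\mapsto\rho_{0,k}$ at $h$ is the restriction to the arc $u=\varphi_{0,h}(t)$. By (a), it is onto the jets of order $<2N$ at $t_0$. Therefore, there is $k=k(\varepsilon)\to h$ for which $\rho_{\varepsilon,k}$ vanishes to order $2N$ at $t_0$. The $2N$th derivative of $\rho_{\varepsilon,k}$ stays positive on a fixed interval. So, for small $\varepsilon>0$, the form $F$ is nonnegative with exactly one zero in a fixed neighborhood $\Omega$ of the point of $M$ over $p$.

On unit vectors, we have $|H|\le K\sqrt{f_0}$ for a constant $K$, and so
\[
F\ge\tfrac12f_0+\varepsilon^3\big(\hat k-\tfrac12K^2\varepsilon\big).
\]
Now $f_0>0$ off $M$, and $\hat h>0$ on $M\setminus\Omega$. By compactness, $F>0$ outside $\Omega$ for small $\varepsilon>0$.

It remains to check bi-optimality. Along the arc $z=t+i\varphi_{\varepsilon,k}(t)$, $\eta=\eta_{\varepsilon,k}(z)$, we have $F=O((t-t_0)^{2N})$. By (\ref{arc}), every dominated function vanishes to order $N\ge mn$ along this arc. As a basis of the bilinear forms, we take one monomial of each degree $0,\dots,D$, together with $\varepsilon^{-2}\ell_1,\dots,\varepsilon^{-2}\ell_q$. As $\varepsilon\to0$, their jets of order $<mn$ along the arc converge to those of the first family in (\ref{fam}) along $u=\varphi(t)$. The jets of the monomials $\bar x_ay_b$ converge to those of the second family. Both Wronskians are thus nonzero for small $\varepsilon$, and $F$ is bi-optimal.

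We combine this with Section~\ref{one24} and Theorem~\ref{ext}, and summarize the result in Table~\ref{tab}.

\begin{theorem}\label{single}
Let $2\le m\le n$, $mn>6$ and $(m,n)\ne(3,3),(3,4)$. Then there is a bi-optimal, and hence indecomposable, entanglement witness on $\C^m\otimes\C^n$ which vanishes on exactly one product vector up to scalars.
\end{theorem}

\begin{table}[h]
\begin{tabular}{lccc}
\hline\hline
Dimensions&\quad All nine types\quad&\quad Bi-optimal, one zero\quad&\quad Extremal, one zero\\\hline
$2\otimes4$&Y&Y&open\\
$2\otimes n$, $n\ge5$&Y&Y&Y\\
$3\otimes3$, $3\otimes4$&Y&open&open\\
$m\otimes n$, $3\le m\le n$, $mn\ge15$&Y&Y&open\\
\hline\hline
\end{tabular}
\caption{Existence of indecomposable witnesses with the indicated properties.}\label{tab}
\end{table}

\section{Conclusions}

We have shown that, whenever indecomposable witnesses exist, the only relations among optimality, co-optimality, spanning and co-spanning are that spanning implies optimality and co-spanning implies co-optimality. In particular, the equivalence of optimality and spanning for decomposable qubit-qudit witnesses \cite{atl} fails for indecomposable ones, already in the $2\otimes4$ case.

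We have also seen that the gap between optimality and the spanning property can be as large as possible. The witnesses in Theorem~\ref{single} detect maximal sets of PPTES, although their hyperplanes touch the separable states at a single pure state. In terms of faces, the smallest face of the cone of positive maps containing such a map has no nonzero decomposable map. The smallest exposed face containing it is a maximal face of the cone. In Theorem~\ref{ext}, the smallest face is just a ray.

Our argument does not cover the $3\otimes3$ and $3\otimes4$ cases of Theorem~\ref{single}, where the sphere $M$ has too small a degree. It would also be interesting to know whether extremal witnesses with a single zero exist when both local dimensions are at least three.

\end{document}
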